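\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ent}{\mathcal{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bo}{\boldsymbol{\omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
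\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study drift-diffusion systems whose solutions take values in a convex body $S$ and whose mobility matrix $\M$ is concave. Zinsl and Matthes constructed weak solutions on the line for fully decoupled mobilities on cuboids. We treat coupled mobilities, all space dimensions and all measurable initial data. Suppose that $S$ is a polytope or that $\M$ is an inverse Hessian. Then renormalized solutions, respectively entropy solutions, exist for all data if and only if the range of $\M(z)$ is always the direction space of the smallest face containing $z$. On polytopes, no auxiliary entropy is needed. Examples show that the general hypotheses of Zinsl and Matthes on $\M$ do not suffice for existence. Finally, we prove that uniqueness fails, already under the assumptions of their existence theorem.
\end{abstract}

\title[Solvability of degenerate diffusion systems]{A sharp existence criterion and non-uniqueness for systems of degenerate diffusion equations}
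\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The evolution system and its mobility}
We investigate the Cauchy problem
\begin{align}\label{eq:pde}
\partial_t\mu=\dv\big[\M(\mu)\nabla\big(f'(\mu)+\eta\big)\big]\quad\text{in }(0,\infty)\times\R^d,\qquad \mu(0)=\mu^0 .
\end{align}
The unknown takes values in a compact convex set $S\subset\R^n$ with nonempty interior, $f'$ is the gradient of a convex function $f:S\to\R$, and $\eta:\R^d\to\R^n$ is an external potential. The \emph{mobility} $\M$ maps $S$ to the symmetric $n\times n$ matrices, and we assume throughout:
\begin{itemize}
\item[(C0)] $\M$ is continuous on $S$.
\item[(C1)] $\M$ is positive definite in $\inn S$.
\item[(C2)] $z\mapsto q^\tT\M(z)q$ is concave for every $q\in\R^n$.
\item[(C3)] The outer normals of $S$ at $z\in\partial S$ belong to $\ker\M(z)$.
\end{itemize}
These conditions, together with interior smoothness, were introduced by Zinsl and Matthes \cite{ZM}. For $d=1$ they built a transport distance $\W_\M$ in which \eqref{eq:pde} is formally a gradient flow.

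Their existence theorem \cite[Thm.~6.10]{ZM} is much narrower than (C0)--(C3). It requires that $d=1$, that $S$ is a cuboid, and that $\M=\diag(m_1(z_1),\dots,m_n(z_n))$ is \emph{fully decoupled} and $C^2$ up to the boundary. Moreover, $f$ is smooth and uniformly convex, $\eta\in C_c^\infty$, and either
\begin{itemize}
\item[(A)] $\mu^0-\bar z$ has finite mass and second moment, where $\bar z$ is the lower corner of $S$, or
\item[(B)] $\mu^0-\bar z\in L^2$ for some $\bar z\in\inn S$.
\end{itemize}
The conclusion is a solution that is $\frac12$-H\"older continuous for $\W_\M$, with $\mu-\bar z\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for all $T$. We ask for which mobilities \eqref{eq:pde} can be solved, and whether the solution is unique.

\subsection{A criterion for existence}
For $z\in S$ let
\begin{align*}
T_z:=\{v\in\R^n:\ z\pm sv\in S\text{ for some }s>0\}.
\end{align*}
This is the direction space of the smallest face of $S$ containing $z$. The decisive condition is
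\begin{itemize}
\item[(C4)] $\ran\M(z)=T_z$ for every $z\in S$.
\end{itemize}
We work in two settings, which together include all the mobilities in \cite[Sec.~3]{ZM}:
\begin{itemize}
\item[(P)] $S$ is a polytope, $\M$ is arbitrary, and $f\in C^1(S)$ is strictly convex.
\item[(I)] $S$ is arbitrary, $\M$ is \emph{induced}, that is, $\M=(h'')^{-1}$ for some $h\in C^2(\inn S)$, and $f\in C^2(S)$ satisfies $f''\ge C_f\Id$ with $C_f>0$.
\end{itemize}
Our main result, Theorem \ref{thm:main}, says that in both settings \emph{condition \textup{(C4)} is necessary and sufficient for solvability with all data}. Sufficiency holds for every $d$, every measurable $\mu^0$ and every $\eta\in H^1_\loc$. The solution classes are specified in Definition \ref{def:sol}. Theorem \ref{thm:main} contains the theorem of \cite{ZM}, see Remark \ref{rem:ZM}.

The closest general existence result is J\"ungel's boundedness-by-entropy method \cite{J}, which builds on \cite{BDPS}. It needs an entropy whose gradient maps $\inn S$ onto $\R^n$. For \eqref{eq:pde} on a bounded domain and without drift, it covers the induced mobilities whose $h$ has this property. It does not apply with $h$ if, say, $m_j(s)=\sqrt{s(1-s)}$. In setting (I), the gradient estimate is the one used in \cite{ZM,J}. What is new there is the exact criterion that replaces surjectivity of $h'$. The related works \cite{MZ,LM} concern componentwise mobilities.

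In setting (P) there is no function $h$, and a second entropy cannot be taken for granted, see \cite{CJZ}. Only $\M(\mu)^{1/2}\nabla f'(\mu)$ is controlled, and the rank of $\M$ changes from face to face. We obtain compactness from functions of $f'(\mu)$ which, near each face, depend only on the components tangential to that face. Their construction imitates that of controlled maps on stratified sets \cite{Ma}. They define a generalized gradient in the way truncations do in \cite{BBG}.

\subsection{Non-existence and non-uniqueness}
One would like to have existence under (C0)--(C3) alone. This is false, both on a cube (Proposition \ref{prop:cantor}) and for the radially symmetric mobility of \cite[Sec.~3.4]{ZM} (Proposition \ref{prop:radial}). In the latter case the drift pushes the solution through the curved boundary of $S$, in spite of (C3). For nondegenerate systems, obstructions of this type are familiar from the theory of invariant regions \cite{CCS}. Proposition \ref{prop:quartic} shows that, for general $S$ and $\M$, not even (C4) yields solutions with locally square integrable gradient.

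Theorem \ref{thm:nonuniq} gives two distinct solutions for data admitted in \cite[Thm.~6.10]{ZM}, with $n=3$. A variant has no drift, and its solutions are smooth for $t>0$ and stay away from $\partial S$. Non-uniqueness for cross-diffusion was recently found in \cite{CJSY,EP}. There $f$ depends only on $z_1+z_2$, so it is not strictly convex, and one of the solutions is segregated. See also \cite{MRS} for gradient flows of nonconvex integrals. On the positive side, weak-strong uniqueness holds for large classes of systems \cite{GHJ}, and similarity profiles are unique under monotonicity assumptions \cite{MS}. Our example breaks a symmetry of scale invariant data, a mechanism proposed for the Navier--Stokes equations in \cite{JS}. As in \cite{Mo}, we first design the profile and then fit the coefficients to it.

Several questions are not settled here. We do not know whether (C4) gives solutions in some weaker sense outside (P) and (I), whether $\nabla\mu\in L^2_\loc$ in setting (P), or whether uniqueness fails for $n=2$. Our solutions are vanishing viscosity limits, and we make no claim about the minimizing movement scheme.

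\subsection{Plan of the paper}
Section \ref{sec:pre} fixes the notions of solution, and Section \ref{sec:ex} lists examples. Section \ref{sec:geo} contains the finite-dimensional tools. The criterion is proved in Section \ref{sec:exist}, and the counterexamples follow in Section \ref{sec:counter}. An auxiliary nondegenerate problem is solved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
Primes denote gradients and Hessians in the state variable, or derivatives of functions of one variable. The spatial gradient $\nabla\mu$ is an $n\times d$ matrix, and $A:B$ is the Frobenius product. A function is in $C^j(S)$ if its derivatives up to order $j$ extend continuously from $\inn S$ to $S$. The set of measurable maps $\Omega\to S$ is $\mathscr M(\Omega;S)$. For functions of $(t,x)$, $L^2_\loc$ refers to $[0,\infty)\times\R^d$, so it includes the initial time.

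For a face $F$ of $S$, we write $T_F$ for its direction space and $\Pi_F$ for the nearest point projection onto $F$, and $\Pi:=\Pi_S$. If $z$ is in the relative interior of $F$, then $T_z=T_F$. For $d=1$, we put $\varphi_R:=\varphi_1(\cdot/R)$, where $\varphi_1\in C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$. Note that $\|\varphi_R'\|_{L^2}\to0$ as $R\to\infty$.

We use the following chain rule, which is obtained by mollifying in time. Let $u\in L^2(0,T;H^1(\Omega))$ and $\partial_tu=\dv J$ with $J\in L^2$. Then $u\in C([0,T];L^2_\loc(\Omega))$, and
\begin{align}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\varphi\,\Phi(u)\dd x=-\int_\Omega J:\nabla\big(\varphi\,\Phi'(u)\big)\dd x
\end{align}
whenever $\Phi'$ is Lipschitz and $\varphi\in C_c^\infty(\Omega)$. If $\Omega$ is a ball and the no-flux condition holds weakly, then $\varphi\equiv1$ is allowed as well.

\subsection{Notions of solution}
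In setting (P), we call $\chi\in C^\infty(\R^n)$ \emph{tame at} $z\in S$ if $\chi'$ takes values in $T_z$ on a neighbourhood of $f'(z)$. We call it \emph{tame} if it is tame at every $z\in S$. In setting (I), we put $\psi:=\M^{1/2}h'$. Both $h$ and $\psi$ extend continuously to $S$, by Lemma \ref{lem:h} below.

\begin{definition}[Solutions]\label{def:sol}
Let $\mu:[0,\infty)\to\mathscr M(\R^d;S)$ be weakly$\ast$ continuous with $\mu(0)=\mu^0$, and suppose that, for some $G\in L^2_\loc$,
\begin{align}\label{eq:cont}
\partial_t\mu=\dv\big(\M(\mu)^{1/2}G\big)\quad\text{in the sense of distributions.}
\end{align}
Write $\xi:=f'(\mu)$. The inequalities below are required for all $t>0$ and $\varphi\in C_c^\infty(\R^d)$.
\begin{itemize}
\item[(a)] For $f\in C^2(S)$, $\mu$ is an \emph{$H^1$-solution} if $\nabla\mu\in L^2_\loc$ and $G=\M(\mu)^{1/2}\nabla(\xi+\eta)$.
\item[(b)] In setting \textup{(I)}, an \emph{entropy solution} is an $H^1$-solution with
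\begin{align}\label{eq:entropy}
\int\varphi^2h(\mu)\dd x\,\Big|_0^t+\int_0^t\!\!\int\Big[\varphi^2\,\nabla\mu:\nabla(\xi+\eta)+\psi(\mu)^\tT G\,\nabla\varphi^2\Big]\dd x\dd s\le0 .
\end{align}
\item[(c)] In setting \textup{(P)}, $\mu$ is a \emph{renormalized solution} if $G=\M(\mu)^{1/2}(\Xi+\nabla\eta)$ for a measurable $\Xi$ with
\begin{align}\label{eq:ren}
\nabla[\chi(\xi)]=\chi'(\xi)^\tT\,\Xi\in L^2_\loc\quad\text{for all tame }\chi,
\end{align}
and if
\begin{align}\label{eq:energy}
\int\varphi^2\big(f(\mu)+\eta\cdot\mu\big)\dd x\,\Big|_0^t+\int_0^t\!\!\int\Big[\varphi^2|G|^2+(\xi+\eta)^\tT\M(\mu)^{1/2}G\,\nabla\varphi^2\Big]\dd x\dd s\le0 .
\end{align}
\end{itemize}
\end{definition}

Inequality \eqref{eq:entropy} is a local form of the dissipation estimate in \cite{ZM}. By \eqref{eq:cont}, both inequalities are unaffected by adding affine functions to $h$ or $f$. We shall see in Lemma \ref{lem:tame} that \eqref{eq:ren} determines the flux $\M(\mu)\Xi$ uniquely. In particular, this flux equals $\M(\mu)\nabla\xi$ whenever $\nabla\xi\in L^2_\loc$.

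\section{Examples of mobility matrices}\label{sec:ex}

\subsection{Mobilities on polytopes}\label{subsec:expoly}
On a polytope, $T_z^\perp$ is spanned by the outer normals at $z$. Thus (C3) means $\ran\M(z)\subset T_z$, and (C4) adds that $\M$ is nondegenerate along each face. By Lemma \ref{lem:h}(c), this is automatic for induced mobilities, such as those in \cite[Sec.~3.1--3.3]{ZM}. On the unit square,
\[
\M(z)=\diag\Big(\sqrt{z_1(1-z_1)(1+z_2)},\ z_2(1-z_2)\Big)
\]
satisfies (C0)--(C4). It is not induced, because the first entry of a diagonal Hessian cannot depend on $z_2$. On the standard simplex, put $z_0:=1-\sum_{j\ge1}z_j$ and $e_0:=0$. The exchange mobilities
\begin{align}\label{eq:exchange}
\M(z)=\sum_{0\le i<j\le n}k_{ij}\,(z_iz_j)^{\alpha}\,(e_i-e_j)(e_i-e_j)^\tT,\qquad k_{ij}>0,
\end{align}
satisfy (C0)--(C4) for $0<\alpha\le\frac12$.

\subsection{Mobilities on a ball}
If $S$ is strictly convex, (C4) means that $\M=0$ on $\partial S$. On the unit ball of $\R^3$, with $r=|z|$, this holds for the mobility induced by $h=\frac12\sum_\pm(1\pm r)\log(1\pm r)$, whose eigenvalues are $1-r^2$ and $r/\artanh r$. Here (C2) follows from Lieb's theorem \cite{L} that $\rho\mapsto\tr(\rho^sA\rho^{1-s}A)$ is concave for Hermitian $A$ and $0<s<1$. Indeed, $q^\tT\M(z)q=\int_0^1\tr(\rho^sA\rho^{1-s}A)\dd s-(\tr\rho A)^2$, where $2\rho-\Id$ and $A$ have coordinates $z$ and $q$ with respect to the Pauli matrices.

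In contrast, the induced mobility
\begin{align}\label{eq:radial}
\M(z)=\big(1+\sqrt{1-|z|^2}\big)\Id-zz^\tT
\end{align}
of \cite[Sec.~3.4]{ZM} satisfies (C0)--(C3), but violates (C4) if $n\ge2$.

\section{Mobilities and the faces of the state space}\label{sec:geo}

\subsection{Tangency and the projection onto $S$}
We first characterize one half of (C4), namely
\begin{align}\label{eq:tang}
\ran\M(z)\subset T_z\quad\text{for all }z\in S .
\end{align}

\begin{prop}[Tangency]\label{prop:tang}
Consider the identity
\begin{align}\label{eq:orth}
\M(\Pi u)\,\nabla(u-\Pi u)=0\quad\text{almost everywhere.}
\end{align}
\begin{itemize}
\item[(a)] If \eqref{eq:tang} holds, then \eqref{eq:orth} holds for all $u\in H^1_\loc(\Omega;\R^n)$ and all open $\Omega\subset\R^d$.
\item[(b)] If \eqref{eq:orth} holds for all $u\in C_c^\infty(\R;\R^n)$, then \eqref{eq:tang} holds.
\end{itemize}
\end{prop}

\begin{proof}
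(a) By restriction to lines, we may assume $d=1$. Put $z:=\Pi u$ and $p:=u-z$, so that $p(y)\cdot(z'-z(y))\le0$ for all $z'\in S$. Let $z$ and $p$ be differentiable at $x$, and let $z(x)\pm v\in S$. Then $p(x)\cdot v=0$, and therefore
\[
\pm\big(p(y)-p(x)\big)\cdot v\le p(y)\cdot\big(z(y)-z(x)\big)\le\big(p(y)-p(x)\big)\cdot\big(z(y)-z(x)\big)=O(|y-x|^2).
\]
Hence $p'(x)\in T_{z(x)}^\perp\subset\ker\M(z(x))$.

(b) Call a face $F$ \emph{good} if $\M(\Pi_F\zeta)(\Id-\mathrm D\Pi_F(\zeta))=0$ for almost every $\zeta\in\R^n$. Letting $u$ run along segments parallel to the axes, we see from the theorems of Rademacher and Fubini that $S$ is good.

Let $F$ be good, and let $F'$ be the set where a linear form $z\mapsto\nu\cdot z$ attains its maximum $c$ over $F$. The point $\Pi_F(\zeta+\Lambda\nu)$ minimizes $\frac12|z-\zeta|^2+\Lambda(c-\nu\cdot z)$ over $F$, so it converges to $\Pi_{F'}\zeta$ as $\Lambda\to\infty$. These maps are $1$-Lipschitz in $\zeta$. Thus they converge locally uniformly, and their derivatives converge weakly$\ast$. It follows that $F'$ is good.

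Given $z\in S$, start with $F=S$. As long as $z$ lies on the relative boundary of $F$, cut $F$ with a supporting hyperplane at $z$ that does not contain $F$. We end with a good face $F$ that has $z$ in its relative interior. If $e\perp T_F=T_z$, then $\mathrm D\Pi_F\,e=0$. Hence $\M(\Pi_F\zeta)e=0$ for almost all $\zeta$, and by continuity for $\zeta=z$.
\end{proof}

\subsection{Tame functions on polytopes}
This subsection concerns setting (P).

\begin{lemma}[Abundance of tame functions]\label{lem:tame}
The following statements are true.
\begin{itemize}
\item[(a)] The functions $\chi\circ f'$ with tame $\chi$ are dense in $C(S)$.
\item[(b)] If $\Xi_1$ and $\Xi_2$ both satisfy \eqref{eq:ren}, then $\M(\mu)\Xi_1=\M(\mu)\Xi_2$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Strict convexity gives $(f'(z)-f'(z'))\cdot(z-z')>0$ for $z\ne z'$ in $S$. In particular $f'$ is injective, so the functions $\chi\circ f'$ with $\chi\in C^\infty(\R^n)$ are dense. We go through the faces in order of nondecreasing dimension and change $\chi$ by an arbitrarily small amount in each step.

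Suppose that $\chi$ is tame at all points of the union $A$ of the faces already treated, and let $F$ be the next face. Then $A\cap F$ is the relative boundary of $F$. Put $\Sigma:=f'(F)$ and $\Sigma_0:=f'(A\cap F)$. By compactness, there is $\rho>0$ such that $\chi'\in T_F$ on the $2\rho$-neighbourhood of $\Sigma_0$.

Let $P$ be the orthogonal projection onto $T_F$. By strict monotonicity, $P$ is injective on $\Sigma$. So $\Sigma$ is the graph of a continuous map $P\Sigma\to T_F^\perp$. Given $0<\eps<\rho$, choose a smooth $\sigma:T_F\to T_F^\perp$ that differs from this map by less than $\eps$, and set $r(\xi):=P\xi+\sigma(P\xi)$. Then
\[
U:=\{\xi:\ \dist(\xi,\Sigma)<\eps,\ |r(\xi)-\xi|<\eps\}
\]
is an open neighbourhood of $\Sigma$. Take $\theta\in C_c^\infty(U;[0,1])$ with $\theta=1$ near $\Sigma$, and define
\[
\tilde\chi:=\chi+\theta\,(\chi\circ r-\chi).
\]
Then $|\tilde\chi-\chi|\le C\eps$. Near $\Sigma$, the function $\tilde\chi$ depends only on $P\xi$, so it is tame at the points of $F\setminus A$. Since $r(\xi)-\xi\perp T_F$, we have $\tilde\chi=\chi$ on the open $\rho$-neighbourhood of $\Sigma_0$. The part of $f'(A)$ outside this neighbourhood is compact and disjoint from $\Sigma$, hence disjoint from $\overline U$ if $\eps$ is small. Thus $\tilde\chi=\chi$ near $f'(A)$, and $\tilde\chi$ is tame on $A\cup F$.

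(b) Fix $z\in S$, and let $Z$ be the union of the faces not containing $z$. By (a) and composition with a smooth step function, there is a tame $\theta$ that equals $1$ near $f'(z)$ and $0$ near $f'(Z)$. Let $v\in T_z$. Since $T_z\subset T_{z'}$ for $z'\notin Z$, the function $\chi(\xi)=\theta(\xi)\,v\cdot\xi$ is tame, and $\chi'=v$ near $f'(z)$. Countably many such neighbourhoods cover the relative interior of each face. Hence the columns of $\Xi_1-\Xi_2$ are orthogonal to $T_\mu$ almost everywhere, and (C3) gives the claim.
\end{proof}

The next lemma identifies the flux in the limit. Let $R(z)$ be the Moore--Penrose inverse of $\M(z)^{1/2}$.

\begin{lemma}[Continuity across faces]\label{lem:cont}
Assume \textup{(C4)}. Let $\chi$ be tame and $f_k\to f$ in $C^1(S)$. Put $a_k:=R\,\chi'(f_k')$ and $a:=R\,\chi'(f')$. For large $k$, one has $\chi'(f_k')=\M^{1/2}a_k$ on $S$, and the $a_k$ are uniformly bounded. Moreover, $a_k(z_k)\to a(z)$ whenever $z_k\to z$ in $S$.
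\end{lemma}

\begin{proof}
Near $z$, the polytope coincides with a cone with apex $z$. So for $0<\eps<1$, the set $(1-\eps)z+\eps S$ is a neighbourhood of $z$ in $S$. As in \cite{GKR}, concavity gives
\begin{align}\label{eq:lsc}
\M(z')\ge(1-\eps)\M(z)\quad\text{for all }z'\in S\text{ sufficiently close to }z .
\end{align}
Let $z_k\to z$. Then $v_k:=\chi'(f_k'(z_k))$ converges to $v:=\chi'(f'(z))$, and $v_k\in T_z=\ran\M(z)$ for large $k$. The quantity $\sup_q\,(2q\cdot w-q^\tT\M q)$ equals $|Rw|^2$ if $w\in\ran\M$, and it is infinite otherwise. Thus \eqref{eq:lsc} shows that $v_k\in\ran\M(z_k)$ for large $k$, and that
\[
\limsup_k|a_k(z_k)|\le\lim_k|R(z)v_k|=|a(z)| .
\]
Every accumulation point $b$ of $a_k(z_k)$ solves $\M(z)^{1/2}b=v$, and $a(z)$ is the unique solution of least norm. Hence $a_k(z_k)\to a(z)$. The argument applies to all subsequences, so compactness of $S$ yields the two uniform statements.
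\end{proof}

\subsection{Induced mobilities}
In setting (I), we translate $S$ and add an affine function to $h$, so that $0\in\inn S$, $h(0)=0$ and $h'(0)=0$. For $0<\lambda<1$, put
\[
h_\lambda(z):=h(\lambda z)/\lambda,\qquad N_\lambda(z):=\M(\lambda z)/\lambda .
\]
Then $h_\lambda$ is $C^2$ near $S$, and $h_\lambda''=N_\lambda^{-1}$.

\begin{lemma}[Boundary behaviour of $h$]\label{lem:h}
The following statements are true.
\begin{itemize}
\item[(a)] $h$ and $\psi$ extend continuously to $S$, and $h$ is uniformly convex.
\item[(b)] $N_\lambda\ge\M$. As $\lambda\nearrow1$, one has $N_\lambda\to\M$, $h_\lambda\to h$ and $\M^{1/2}h_\lambda'\to\psi$ uniformly on $S$.
\item[(c)] $\ran\M(z)\supset T_z$ for all $z\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
By (C2), $\M(sz)\ge s\M(z)+(1-s)\M(0)$ for $z\in S$ and $0<s<1$. Hence $N_\lambda\ge\M$ and
\[
\|\M(sz)^{-1}\|\le\frac{C}{1-s},\qquad\|\M(z)^{1/2}\M(sz)^{-1}\|\le\frac{C}{\sqrt{s(1-s)}} .
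\]
Parts (a) and (b) now follow from (C0) and dominated convergence in
\[
h(z)=\int_0^1(1-s)\,z^\tT\M(sz)^{-1}z\dd s,\qquad \M(z)^{1/2}h_\lambda'(z)=\int_0^\lambda\M(z)^{1/2}\M(sz)^{-1}z\dd s .
\]
For (c), let $\M(z)e=0$ and $z\pm v\in S$. By concavity, $e^\tT\M(z+sv)e=0$ for $|s|\le1$. Evaluate $(e\cdot v)^2\le(e^\tT\M e)(v^\tT h''v)$ at $\lambda(z+sv)$ and integrate against $1-|s|$. This gives
\[
\lambda^2(e\cdot v)^2\le4\max_S|h|\cdot\max_{|s|\le1}e^\tT\M(\lambda(z+sv))e .
\]
The right-hand side tends to zero as $\lambda\nearrow1$, so $\ker\M(z)\perp T_z$.
\end{proof}

\section{Existence of weak solutions}\label{sec:exist}

\subsection{Viscous approximation}
In this subsection and the next, we assume (C4) and either (P) or (I). We fix $\mu^0\in\mathscr M(\R^d;S)$ and $\eta\in H^1_\loc(\R^d;\R^n)$.

Choose $f_k\in C^\infty(\R^n)$ with $\frac1k\Id\le f_k''\le C_k\Id$ such that $f_k\to f$ in $C^1(S)$, and in $C^2(S)$ if $f\in C^2(S)$. To obtain $f_k$, extend $f$ by the supremum of its tangent planes, dilate slightly about an interior point, mollify, and add $|z|^2/(2k)$. Let $\Omega_k\subset\R^d$ be the ball of radius $k$ about the origin, and $\delta_k:=k^{-2}$.

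\begin{prop}[Viscous solutions]\label{prop:visc}
Fix $k$.
\begin{itemize}
\item[(a)] There is $\mu_k\in L^2_\loc([0,\infty);H^1(\Omega_k))$ with $\partial_t\mu_k\in L^2_\loc([0,\infty);H^1(\Omega_k)^*)$ and $\mu_k(0)=\mu^0$ such that, for almost every $t$ and all $\rho\in H^1(\Omega_k;\R^n)$,
\begin{align}\label{eq:visc}
\langle\partial_t\mu_k,\rho\rangle+\int_{\Omega_k}\nabla\rho:\big[\delta_k\nabla\mu_k+\M(\Pi\mu_k)\nabla(f_k'(\mu_k)+\eta)\big]\dd x=0 .
\end{align}
\item[(b)] The function $\mu_k$ takes values in $S$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is proved in Appendix \ref{app}. For (b), apply \eqref{eq:chain} with $\varphi\equiv1$ and $\Phi=\frac12\dist(\cdot,S)^2$, so that $\Phi'(u)=u-\Pi u$. The term containing $\M$ vanishes by Proposition \ref{prop:tang}(a), and $\nabla\mu_k:\nabla\Phi'(\mu_k)\ge0$ because $\Phi'$ is monotone. Hence $\int\Phi(\mu_k(t))\dd x\le\int\Phi(\mu^0)\dd x=0$.
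\end{proof}

Write $\xi_k:=f_k'(\mu_k)$ and $G_k:=\M(\mu_k)^{1/2}\nabla(\xi_k+\eta)$. Let $\mathcal L_k^f$ and $\mathcal L_k^h$ be the left-hand sides of \eqref{eq:energy} and \eqref{eq:entropy}, formed on $\Omega_k$ with $f_k,\mu_k,\xi_k,G_k$.

\begin{prop}[\emph{A priori} estimates]\label{prop:apriori}
Let $\varphi\in C_c^\infty(\Omega_k)$ and $t>0$.
\begin{itemize}
\item[(a)] In both settings, and also for $\varphi\equiv1$,
\begin{align}\label{eq:apf}
\mathcal L_k^f+\frac1{2k^3}\int_0^t\!\!\int\varphi^2|\nabla\mu_k|^2\dd x\dd s\le\frac1{2k}\int_0^t\!\!\int\big|\varphi\nabla\eta+2(\xi_k+\eta)\otimes\nabla\varphi\big|^2\dd x\dd s .
\end{align}
Consequently, $G_k$ is bounded and $\delta_k\nabla\mu_k\to0$ in $L^2_\loc$.
\item[(b)] In setting \textup{(I)},
\begin{align}\label{eq:aph}
\mathcal L_k^h\le\delta_k\int_0^t\!\!\int h(\mu_k)\,\Delta\varphi^2\dd x\dd s .
\end{align}
Consequently, $\nabla\mu_k$ is bounded in $L^2_\loc$.
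\end{itemize}
\end{prop}

\begin{proof}
(a) Test \eqref{eq:visc} with $\varphi^2(\xi_k+\eta)$. In the viscous term, use $\nabla\mu_k:\nabla\xi_k\ge\frac1k|\nabla\mu_k|^2$ and Young's inequality. This gives \eqref{eq:apf}. Since $\mu_k$, $\xi_k$ and $\M$ are uniformly bounded, another use of Young's inequality bounds $\varphi G_k$ and $k^{-3/2}\varphi\nabla\mu_k$ in $L^2((0,t)\times\R^d)$.

(b) Test with $\varphi^2h_\lambda'(\mu_k)$, and put $q:=\nabla(\xi_k+\eta)$. Since $0\le N_\lambda-\M\le N_\lambda$, the dissipation density that multiplies $\varphi^2$ satisfies
\begin{align*}
N_\lambda^{-1}\nabla\mu_k:(\delta_k\nabla\mu_k+\M q)
&=\delta_k|N_\lambda^{-1/2}\nabla\mu_k|^2+\nabla\mu_k:q-N_\lambda^{-1}\nabla\mu_k:(N_\lambda-\M)q\\
&\ge\nabla\mu_k:q-\frac{\|N_\lambda-\M\|}{4\delta_k}|q|^2 .
\end{align*}
The remaining terms are $\delta_k\nabla[h_\lambda(\mu_k)]\cdot\nabla\varphi^2$, which we integrate by parts, and $(\M^{1/2}h_\lambda')^\tT G_k\nabla\varphi^2$. Letting $\lambda\nearrow1$ at fixed $k$, we obtain \eqref{eq:aph} from Lemma \ref{lem:h}(b). The gradient bound follows from (a), because $h$ and $\psi$ are bounded and $f_k''\ge\frac12C_f\Id$ on $S$ for large $k$.
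\end{proof}

\subsection{Passage to the limit}

\begin{prop}[Vanishing viscosity limit]\label{prop:limit}
A subsequence of $(\mu_k)$ converges in $L^2_\loc$ to a function $\mu$ satisfying \eqref{eq:energy}. The limit is a renormalized solution in setting \textup{(P)} and an entropy solution in setting \textup{(I)}.
\end{prop}

\begin{proof}
\underline{Step 1:} Weak convergence.
The fluxes in \eqref{eq:visc} are bounded in $L^2_\loc$. By the Arzel\`a--Ascoli theorem, along a subsequence, $\mu_k(t)$ converges weakly$\ast$ on bounded sets for every $t$. The limit $\mu(t)\in\mathscr M(\R^d;S)$ is weakly$\ast$ continuous in $t$, and $\mu(0)=\mu^0$. We may assume that $G_k\rightharpoonup G$ in $L^2_\loc$. Then \eqref{eq:cont} holds.

\underline{Step 2:} Strong convergence.
For each $\eps>0$ and large $k$, there are functions $\tilde\mu_k$ with $|\tilde\mu_k-\mu_k|\le\eps$ whose gradients are bounded in $L^2_\loc$. In setting (I), take $\tilde\mu_k=\mu_k$. In setting (P), Lemma \ref{lem:cont} gives
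\begin{align}\label{eq:chik}
\nabla[\chi(\xi_k)]=a_k(\mu_k)^\tT\big(G_k-\M(\mu_k)^{1/2}\nabla\eta\big)
\end{align}
for every tame $\chi$, and this is bounded in $L^2_\loc$. By Lemma \ref{lem:tame}(a), the components of $\tilde\mu_k$ can be chosen of the form $\chi(\xi_k)$.

Let $\Gamma_\kappa$ be a spatial mollifier of radius $\kappa$, and let $Q$ be a bounded cylinder. Then
\[
\limsup_k\|\mu_k-\Gamma_\kappa*\mu_k\|_{L^2(Q)}\le C\eps+C_\eps\kappa .
\]
By Step 1, $\Gamma_\kappa*\mu_k\to\Gamma_\kappa*\mu$ pointwise and boundedly. Letting $\kappa\to0$ and then $\eps\to0$, we find that $\mu_k\to\mu$ in $L^2_\loc$. We may assume convergence almost everywhere.

\underline{Step 3:} Identification of the limit.
Now $\M(\mu_k)^{1/2}(\xi_k+\eta)$ converges strongly in $L^2_\loc$. So \eqref{eq:energy} follows from \eqref{eq:apf} and the weak lower semicontinuity of convex integrals.

In setting (I), $\nabla\mu_k\rightharpoonup\nabla\mu$, and $f_k''(\mu_k)\to f''(\mu)$ boundedly and almost everywhere. Hence $G=\M(\mu)^{1/2}\nabla(\xi+\eta)$. Since $\nabla\mu_k:\nabla\xi_k=|f_k''(\mu_k)^{1/2}\nabla\mu_k|^2$, lower semicontinuity turns \eqref{eq:aph} into \eqref{eq:entropy}.

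In setting (P), $a_k(\mu_k)\to a(\mu)$ boundedly and almost everywhere, by Lemma \ref{lem:cont}. Passing to the limit in \eqref{eq:chik}, we obtain \eqref{eq:ren} with
\[
\Xi:=R(\mu)\big(G-\M(\mu)^{1/2}\nabla\eta\big).
\]
The matrix $\M(\mu)^{1/2}(\Xi+\nabla\eta)$ is the columnwise orthogonal projection of $G$ onto $\ran\M(\mu)$. Replacing $G$ by this projection preserves \eqref{eq:cont} and \eqref{eq:energy}.
\end{proof}

\subsection{Necessity of the face condition}

\begin{prop}[Necessity]\label{prop:nec}
Let $d=1$. Suppose that for every $\eta\in C_c^\infty$ and every $\mu^0$ that is constant outside a compact set, there is a renormalized solution in setting \textup{(P)}, or an entropy solution in setting \textup{(I)}. Then \textup{(C4)} holds.
\end{prop}

\begin{proof}
\underline{Setting (P).} By (C3), condition \eqref{eq:tang} holds. If (C4) fails at $z$, there is $e\ne0$ with $z\pm e\in S$ and $\M(z)e=0$. Write the smallest face containing $z$ as $F=S\cap\{\ell=0\}$, where $\ell$ is affine and nonnegative on $S$. The concave function $e^\tT\M e\ge0$ vanishes at a relative interior point of $F$, so $\M e=0$ on $F$.

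Let $\mu$ be a renormalized solution with $\eta=0$ and $\mu^0=z+e\mathbf 1_{[0,1]}$. We may assume $f\ge f(z)=0$. Then \eqref{eq:energy} with $\varphi=\varphi_R$ and $R\to\infty$ shows that $G\in L^2((0,t)\times\R)$. As $\ell(\mu^0)=0$, equation \eqref{eq:cont} gives
\[
0\le\int\varphi_R\,\ell(\mu(t))\dd x\le C_t\|\varphi_R'\|_{L^2}\to0 .
\]
Thus $\mu$ takes values in $F$. By \eqref{eq:cont} again, $e\cdot\mu(t)=e\cdot\mu^0$, which has a jump. On the other hand, by \eqref{eq:ren} and Lemma \ref{lem:tame}(a), $\mu(t)$ is a uniform limit of functions in $H^1_\loc(\R)$ for almost every $t$. It is therefore continuous, a contradiction.

\underline{Setting (I).} By Lemma \ref{lem:h}(c) and Proposition \ref{prop:tang}(b), it suffices to prove \eqref{eq:orth} for $u\in C_c^\infty(\R;\R^n)$. Put $\mu^0:=\Pi u$ and $p:=u-\mu^0$. Both are Lipschitz and compactly supported. Fix $\eta_0\in C_c^\infty$. For $\Lambda\ge1$, let $\mu_\Lambda$ be an entropy solution with $\eta=\Lambda\eta_0$, and put $\tau:=\Lambda^{-3/2}$.

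In \eqref{eq:entropy}, integrate the term $\varphi^2\partial_x\mu_\Lambda\cdot\partial_x\eta$ by parts, and apply Young's inequality to the term containing $\psi$. We obtain
\begin{align}\label{eq:nec}
\int\varphi^2h(\mu_\Lambda(t))\dd x+\frac{C_f}2\int_0^t\!\!\int\varphi^2|\partial_x\mu_\Lambda|^2\dd x\dd s\le\int\varphi^2h(\mu^0)\dd x+C_\varphi\Lambda t .
\end{align}
Since $\Lambda\tau\to0$, it follows that for each bounded interval $I$,
\begin{align}\label{eq:small}
\int_0^\tau\|\partial_x\mu_\Lambda\|_{L^2(I)}\dd t\le C_I\sqrt\tau=o(\Lambda\tau)\qquad\text{as }\Lambda\to\infty .
\end{align}
By the equation, $\mu_\Lambda(t_\Lambda)\to\mu^0$ weakly$\ast$ for any choice of $t_\Lambda\le\tau$. By \eqref{eq:nec} and the uniform convexity of $h$, this convergence is strong in $L^2_\loc(\R)$. Since $p\cdot(\mu^0-z)\ge0$ for all $z\in S$, we conclude with \eqref{eq:small} that
\begin{align*}
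0\le\frac1{\Lambda\tau}\int p\cdot\big(\mu^0-\mu_\Lambda(\tau)\big)\dd x
&=\frac1{\Lambda\tau}\int_0^\tau\!\!\int\partial_xp\cdot\M(\mu_\Lambda)\big(f''(\mu_\Lambda)\partial_x\mu_\Lambda+\Lambda\partial_x\eta_0\big)\dd x\dd t\\
&\longrightarrow\int\partial_xp\cdot\M(\mu^0)\partial_x\eta_0\dd x .
\end{align*}
Letting $\eta_0\to-p$ in $H^1$ gives $\M(\mu^0)\partial_xp=0$.
\end{proof}

The preceding propositions combine to give our main result.

\begin{thm}[Existence criterion]\label{thm:main}
Assume \textup{(C0)--(C3)} and either \textup{(P)} or \textup{(I)}. Let ``solution'' mean renormalized solution in the first case and entropy solution in the second. The following are equivalent.
\begin{itemize}
\item[(i)] $\ran\M(z)=T_z$ for every $z\in S$.
\item[(ii)] For all $d\ge1$, $\mu^0\in\mathscr M(\R^d;S)$ and $\eta\in H^1_\loc(\R^d;\R^n)$, problem \eqref{eq:pde} has a global solution.
\item[(iii)] A global solution exists whenever $d=1$, $\eta\in C_c^\infty$, and $\mu^0$ is constant outside a compact set.
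\end{itemize}
Suppose in addition that $f\in C^2(S)$ is uniformly convex, $\eta\in H^1$, and $\mu^0-\bar z\in L^2$ for some $\bar z\in S$. Then the solution in \textup{(ii)} can be chosen such that, for all $t>0$,
\begin{align}\label{eq:global}
\ent(\mu(t))+\int_0^t\!\!\int|G|^2\dd x\dd s\le\ent(\mu^0),\qquad
\ent(\mu):=\int\big[f(\mu)-f(\bar z)+(\eta-f'(\bar z))\cdot(\mu-\bar z)\big]\dd x .
\end{align}
\end{thm}

\begin{proof}
Proposition \ref{prop:limit} shows that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:nec}. For \eqref{eq:global}, define $\ent_k$ like $\ent$, but with $f_k$ and on $\Omega_k$. Conservation of $\int_{\Omega_k}\mu_k\dd x$ and \eqref{eq:apf} with $\varphi\equiv1$ give
\[
\ent_k(\mu_k(t))+\int_0^t\!\!\int_{\Omega_k}|G_k|^2\dd x\dd s\le\ent_k(\mu^0)+\frac t{2k}\|\nabla\eta\|_{L^2}^2 .
\]
The right-hand side tends to $\ent(\mu^0)$. The integrand of $\ent_k$ is bounded below by $-C|\eta|^2$. So lower semicontinuity on bounded sets, followed by exhaustion of $\R^d$, proves \eqref{eq:global}.
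\end{proof}

\begin{remark}[The theorem of Zinsl and Matthes]\label{rem:ZM}\upshape
Assume the hypotheses of \cite[Thm.~6.10]{ZM}. They imply (I) and (C4). By \eqref{eq:global}, $\mu-\bar z\in L^\infty(0,\infty;L^2)$ and $G\in L^2$. The action of the flux $\M(\mu)^{1/2}G$ is at most $\|G\|_{L^2}^2$, so $\mu$ is $\frac12$-H\"older continuous for $\W_\M$. With $\varphi=\varphi_R$, the flux terms in \eqref{eq:cont} and \eqref{eq:entropy} vanish as $R\to\infty$.

In case (A), mass is therefore conserved, and the second moment stays bounded on finite time intervals by \cite[Prop.~4.15]{ZM}. As each $m_j$ is at least a multiple of the distance to the endpoints, $|h(z)-h(\bar z)|\le C|z-\bar z|^{1/2}$. Hence $h(\mu(t))-h(\bar z)$ is integrable. In case (B), we can normalize $h$ so that $0\le h(z)\le C|z-\bar z|^2$. In both cases, \eqref{eq:entropy} gives $\partial_x\mu\in L^2((0,T)\times\R)$.
\end{remark}

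\begin{remark}[Nonconcave mobilities]\upshape
In setting (P), the proof that (i) implies (ii) uses (C2) only through \eqref{eq:lsc}. It thus covers \eqref{eq:exchange} for every $\alpha>0$.
\end{remark}

\section{Non-existence and non-uniqueness}\label{sec:counter}
Throughout this section, $d=1$.

\subsection{Data without solutions}
In the three examples below, $f(z)=\frac12|z|^2$. The first shows that, on polytopes, the failure of existence is not merely caused by the regularity required in \eqref{eq:ren}.

\begin{prop}[Degeneracy along a face]\label{prop:cantor}
On $S=[0,1]^3$, the mobility
\[
\M(z)=\diag\Big(\sqrt{z_1(1-z_1)z_2},\ \sqrt{z_2(1-z_2)z_3},\ z_3(1-z_3)\Big)
\]
satisfies \textup{(C0)--(C3)}. Let $K\subset\R$ be compact, nowhere dense and of positive measure. Let $u:\R\to(0,1)$ be smooth and constant outside a compact set, with $u'\ne0$ on $K$. Then every $S$-valued solution of \eqref{eq:cont} with $G\in L^2((0,T)\times\R)$ and $\mu^0=(u,\mathbf 1_K,0)$ is stationary and has zero flux. It cannot solve \eqref{eq:pde} with $\eta=0$, which prescribes the nonzero first flux $\sqrt{u(1-u)}\,u'$ on $K$.
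\end{prop}

\begin{proof}
Geometric means of nonnegative concave functions are concave, which gives (C2). The other conditions are clear. Let $J:=\M(\mu)^{1/2}G$. Testing with $\varphi_R$ shows $\mu_3=0$. Hence $J_3=J_2=0$, so $\mu_2=\mathbf 1_K$, and $J_1=0$ outside $K$. The function $\int_0^tJ_1\dd s$ has the bounded $x$-derivative $\mu_1(t)-u$ and vanishes on a dense open set. It is thus zero for all $t$.
\end{proof}

\begin{prop}[Escape through a curved boundary]\label{prop:radial}
Let $S$ be the unit disc, with $\M$ from \eqref{eq:radial}. Let $\mu^0\in C_c^\infty(\R;S)$ equal $(\cos x,\sin x)$ on $[-1,1]$, and let $\eta=-2\mu^0$. Then \eqref{eq:pde} has no $H^1$-solution on any time interval $[0,T]$.
\end{prop}

\begin{proof}
Otherwise $u:=\mu-\mu^0$ solves $\partial_tu=\partial_x[\M(\mu)(\partial_xu-\partial_x\mu^0)]$. Testing with $\varphi_1^2u$ gives, with norms in $L^2(-1,1)$,
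\begin{align}\label{eq:rel}
\|u(t)\|^2+\int_0^t\|\M(\mu)^{1/2}\partial_xu\|^2\dd s\le Ct .
\end{align}
Take $0\le\beta\in C_c^\infty(-1,1)$ with integral one, and put $p:=\beta\mu^0$. Since $|\mu|\le1$,
\[
0\ge\int p\cdot u(t)\dd x=\int_0^t\!\!\int\partial_xp\cdot\M(\mu)\partial_x\mu^0\dd x\dd s-\int_0^t\!\!\int\partial_xp\cdot\M(\mu)\partial_xu\dd x\dd s .
\]
The first term is $t+o(t)$ as $t\to0$, because $\partial_xp\cdot\M(\mu^0)\partial_x\mu^0=\beta$. We reach a contradiction by showing that the second is $o(t)$. Put $\M_1(z):=\Id-zz^\tT$ and $\sigma:=\sqrt{1-|\mu|^2}$, and split
\[
\M(\mu)=\M_1(\mu^0)+\big[\M_1(\mu)-\M_1(\mu^0)\big]+\sigma\Id .
\]
By \eqref{eq:rel} and an integration by parts, the first summand contributes $O(t^{3/2})$. The second contributes at most $Ct\,(\int_0^t\|\partial_xu\|^2\dd s)^{1/2}=o(t)$. For the third, note that $\sigma\Id\le\M(\mu)$ and that $\sigma^2\le2|u|$ on $[-1,1]$. By \eqref{eq:rel}, it contributes at most $C\sqrt t\,(\int_0^t\|\sqrt\sigma\|^2\dd s)^{1/2}=o(t)$.
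\end{proof}

\begin{prop}[A mobility outside (P) and (I)]\label{prop:quartic}
Let $m(z):=1-z_1^4-z_2^4$, $S:=\{m\ge0\}$ and $\M:=m\Id$. Then \textup{(C0)--(C4)} hold. Nevertheless, for $\eta=0$ and some compactly supported $\mu^0$, there is no $H^1$-solution on any time interval $[0,T]$.
\end{prop}

\begin{proof}
The conditions hold because $m$ is concave and $S$ is strictly convex. Let $I:=(-1,1)$, and give $X:=\mathscr M(I;\partial S)$ the complete $L^1$ metric. Let $X_N\subset X$ consist of the data for which $\partial_t\mu=\partial_x(m(\mu)\partial_x\mu)$ has an $S$-valued solution on $Q_N:=(0,\frac1N)\times I$ with $\|\partial_x\mu\|^2_{L^2(Q_N)}\le N$. By the Aubin--Lions lemma, any sequence of such solutions has a subsequence converging in $L^2(Q_N)$. The limit is a solution with the same bound, and its datum is the weak limit of the data. In particular, $X_N$ is closed. By Baire's theorem, it suffices to show that $X_N$ has no interior point. A datum outside all $X_N$ can then be extended by zero.

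An interior point of $X_N$ could be modified arbitrarily on some compact interval $J\subset I$ without leaving $X_N$. For $0<a<1$, let $L$ be the segment joining $z^\pm:=(\pm a,(1-a^4)^{1/4})\in\partial S$. On $L$ we have $m\le a^4$. Using a thin ellipse around $L$, choose a quadratic polynomial $q$ with $q''>0$ such that $L\subset\{q\le0\}$ and $\{q\le1\}\subset\{m\le2a^4\}$. For large $C$, the function
\[
\Phi(z):=\frac{z_1^2}{4a^4}-C\max(q(z),0)^3
\]
satisfies $\Phi''\le0$ on $\{q\ge1\}$. Hence $m\Phi''\le\Id$ on all of $S$.

Let $\mu_j^0\in X_N$ be the modification that alternates between $z^+$ and $z^-$ on $2j$ equal subintervals of $J$, and let $\mu_j$ be a corresponding solution. Take $\varphi\in C_c^\infty(I;[0,1])$ with $\varphi=1$ on $J$. By \eqref{eq:chain},
\[
\int\varphi\,\Phi(\mu_j^0)\dd x-\int\varphi\,\Phi(\mu_j(t))\dd x\le N+C_a\sqrt t .
\]
Let $j\to\infty$ along a subsequence, for almost every $t$, and then let $t\to0$. The limit solution is continuous in $L^2_\loc(I)$, and its datum equals the midpoint of $L$ on $J$. We obtain $|J|/(4a^2)\le N$, which is false for small $a$.
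\end{proof}

\subsection{Data with several solutions}
From now on, $m(s):=1-s^2$. Functions $v$ and $\omega$ of $y=x/\sqrt t$ solve $\partial_tv=\partial_x(m(v)\partial_x\omega)$ if
\begin{align}\label{eq:profile}
\big(m(v)\,\omega'\big)'=-\tfrac y2\,v' .
\end{align}
We construct a nonzero two-component profile that vanishes at infinity, and realize its $\omega$ as the gradient of a convex function depending on $y$. A third component will then supply the value of $y$.

\begin{lemma}[A profile emerging from zero]\label{lem:profile}
There are smooth maps $\bv:\R\to(-1,1)^2$ and $\bo:\R\to\R^2$ that solve \eqref{eq:profile} componentwise, with $\bv\cdot\bo>0$ on $\R$. The map $\bv$ is a Schwartz function, and for $|y|\ge5$ one has $|\bv_i|\le\frac12$ and $\bo_i=\artanh\bv_i$.
\end{lemma}

\begin{proof}
\underline{Step 1:} A family of scalar profiles.
The function $E(y):=\int_y^\infty e^{-s^2/4}\dd s$ solves $E''=-\frac y2E'$. Choose a smooth $v^*$ with integral zero that is positive on $(-\infty,2]$ and equals $\eps E(-y)$ for $y\le-5$ and $-\eps E(y)$ for $y\ge3$. By scaling, we may assume that its $L^1$ and $L^\infty$ norms are at most $\frac18$.

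Take $\beta_-\in C_c^\infty(-5,-4)$ and $\beta_+\in C_c^\infty(1,2)$ with values in $[0,1]$, each equal to $1$ on some interval. Take also $\beta_0\in C_c^\infty(2,3)$ with integral one. For $a,b\in[\frac12,1)$, put
\[
v:=v^*+\beta_-\,(a-v^*)+\beta_+\,(b-v^*)-c\,\beta_0,
\]
where $c=c(a,b)$ is determined by $\int v=0$. We fix the supports of $\beta_\pm$ so short that, for all $a$ and $b$, $\|v\|_{L^1}\le\frac14$, and $|v|\le\frac12$ outside these supports. Note that $|v|<1$ everywhere and $v>0$ on $(-\infty,2]$. Define
\[
J(y):=\frac12\int_{-\infty}^yv\dd s-\frac y2\,v(y),\qquad\omega(y):=\artanh v(-5)+\int_{-5}^y\frac{J}{m(v)}\dd s .
\]
Then \eqref{eq:profile} holds. On each of the half-lines $y\le-5$ and $y\ge3$, the function $J-v'$ is constant and tends to zero at infinity. Hence $\omega-\artanh v$ vanishes for $y\le-5$ and is constant for $y\ge3$.

\underline{Step 2:} Choice of $a$ and $b$.
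On $(-\infty,0]$ we have $J>0$. So $\omega$ is positive and increasing there, and it does not depend on $b$ there. Where $\beta_-=1$, we have $\omega'\ge1/m(a)$. We can therefore fix $a$ so close to $1$ that
\begin{align}\label{eq:good}
v\,\omega>7\quad\text{on }[-3,0].
\end{align}
On $[0,3]$, we have $|\omega'|\le2$ wherever $|v|\le\frac12$. At the other points, $v>\frac12$ and $y>1$, so $J\le-\frac18$. Thus $\omega'\le2$ on all of $[0,3]$. For $b=\frac12$, we get $\omega(3)\ge\omega(0)-6>0$. As $b\nearrow1$, we get $\omega(3)\to-\infty$. By continuity, we can choose $b$ such that $\omega(3)=\artanh v^*(3)\in(-1,0)$. Then $\omega=\artanh v$ for $y\ge3$.

\underline{Step 3:} Symmetrization.
The bounds on $\omega'$ give $\omega\ge-7$ on $[0,3]$ and $|\omega|\le3$ on $[2,3]$. As $v>0$ on $[0,2]$, it follows that $v\omega\ge-7$ on $[0,3]$. Moreover, $v\omega>0$ for $|y|\ge3$. Equation \eqref{eq:profile} is invariant under $y\mapsto-y$. In view of \eqref{eq:good}, the maps $\bv(y):=(v(y),v(-y))$ and $\bo(y):=(\omega(y),\omega(-y))$ have the required properties.
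\end{proof}

Fix an even $\gamma\in C^\infty(\R)$ with $\gamma(0)=0$, $\gamma''>0$, and $\gamma'=\artanh$ on $[-\frac12,\frac12]$. For $w\in\R^2$, put $g_0(w):=\gamma(w_1)+\gamma(w_2)$. Then $g_0'(\bv)=\bo$ for $|y|\ge5$.

\begin{lemma}[A convex potential]\label{lem:g}
There are $\eps_0>0$ and a smooth $g:\R\times[-1,1]^2\to\R$, even and uniformly convex in its second argument $w$, such that:
\begin{itemize}
\item[(a)] $\nabla_wg(y,\pm\bv(y))=\pm\bo(y)$ and $\partial_yg(y,\pm\bv(y))=0$ for all $y$;
\item[(b)] $\partial_yg=0$ for $|y|\ge6$;
\item[(c)] $g(y,w)=g(y,0)+g_0(w)$ for $|w|\le\eps_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix
\[
A(y):=\Id-\frac{\bv\bv^\tT}{|\bv|^2}+\frac{\bo\bo^\tT}{\bv\cdot\bo}
\]
is smooth and positive definite, and $A\bv=\bo$. Put $\kappa:=\frac14\min_{|y|\le6}\bv\cdot\bo$ and $q(y,w):=\frac12w^\tT A(y)w-\kappa$. By making $\gamma''$ small, but still positive and even, outside a short interval around $0$, we obtain a smooth, even and uniformly convex $\tilde g_0$ with $\tilde g_0=g_0$ near $0$ and $0\le\tilde g_0\le\frac\kappa2$ on $[-1,1]^2$.

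Let $\varrho$ be smooth and convex with $\varrho(s)=|s|$ for $|s|\ge\frac\kappa4$. For $|y|\le6$, consider the smoothed maximum
\[
g_1:=\tfrac12\big(q+\tilde g_0+\varrho(q-\tilde g_0)\big).
\]
Its Hessian in $w$ dominates a convex combination of $A$ and $\tilde g_0''$. Since $q(y,0)=-\kappa$ and $q(y,\bv(y))\ge\kappa$, we have $g_1=g_0$ near $w=0$ and $g_1=q$ near $w=\bv(y)$.

Take $\theta\in C_c^\infty((-6,6);[0,1])$ with $\theta=1$ on $[-5,5]$, and put $g_2:=g_0+\theta(y)(g_1-g_0)$. Then $\nabla_wg_2(y,\bv(y))=\bo(y)$ for all $y$. The function
\[
g(y,w):=g_2(y,w)-\int_0^y(\partial_yg_2)(s,\bv(s))\dd s
\]
has all the stated properties.
\end{proof}

\begin{thm}[Non-uniqueness]\label{thm:nonuniq}
Let $S=[-1,1]^3$. For each of the following statements there are $c>0$ and a smooth, uniformly convex $f$ such that it holds with the fully decoupled mobility $\M(z)=\diag(c\,m(z_1),m(z_2),m(z_3))$.
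\begin{itemize}
\item[(a)] For $\eta=0$ and $\mu^0=(\frac12\sign x,0,0)$, there are two distinct entropy solutions. They are smooth for $t>0$ and take values in a compact subset of $\inn S$.
\item[(b)] For some $\eta\in C_c^\infty$ and some compactly supported $\mu^0$, there are two distinct entropy solutions. The hypotheses of \cite[Thm.~6.10]{ZM} hold in case \textup{(B)}, and both solutions have all the properties asserted there.
\end{itemize}
All these solutions satisfy \eqref{eq:entropy} and \eqref{eq:energy} with equality.
\end{thm}

\begin{proof}
Write $z=(u,w)\in[-1,1]\times[-1,1]^2$ and $y=x/\sqrt t$.

(a) Let $U(y):=\frac1{2\sqrt\pi}\int_0^ye^{-s^2/4}\dd s$, a diffeomorphism of $\R$ onto $(-\frac12,\frac12)$. Put
\[
f(u,w):=\Lambda\gamma(u)+g(U^{-1}(u),w),\qquad c:=1/\Lambda .
\]
By Lemma \ref{lem:g}(b), the second term extends smoothly to $|u|\ge\frac12$, being locally independent of $u$ there. Since $g$ is uniformly convex in $w$, the function $f$ is uniformly convex for large $\Lambda$. Along $\mu^\pm:=(U(y),\pm\bv(y))$, Lemma \ref{lem:g}(a) gives
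\[
f'(\mu^\pm)=(\Lambda\artanh U,\ \pm\bo).
\]
So the first equation of \eqref{eq:pde} is the heat equation, which $U(y)$ solves, and the other two hold by \eqref{eq:profile}. Both $\mu^\pm$ attain the datum $\mu^0$, and $\|\partial_x\mu^\pm(t)\|_{L^2}^2=Ct^{-1/2}$ is integrable at $t=0$. Hence they are $H^1$-solutions. They differ because $\bv\ne0$.

(b) Now put
\[
f(u,w):=\tfrac\Lambda2u^2+g(7u,w),\qquad c:=\tfrac{49}{4\Lambda},\qquad U(y):=\max\big(-1,\min(1,\tfrac y7)\big),
\]
again with large $\Lambda$. The function $U(y)$ solves $\partial_tU=\frac{49}4\partial_x(m(U)\partial_xU)$, with a continuous flux that vanishes for $|y|\ge7$. As in (a), the functions $(U(y),\pm\bv(y))$ solve \eqref{eq:pde} without drift.

To localize them, take $\beta\in C_c^\infty(\R;[0,1])$ with $\beta=1$ on $[-2,2]$, and $\tilde\beta\in C_c^\infty(-2,2)$ with $\tilde\beta=1$ on $[-1,1]$. Define $u^0:=\beta\sign x$, $\mu^0:=(u^0,0,0)$, and
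\[
\eta:=\Big((1-\tilde\beta)\big[\partial_uf(0,0)-\partial_uf(u^0,0)\big],\,0,\,0\Big),\qquad\mu^\pm:=\big(\beta(x)U(y),\pm\bv(y)\big).
\]
Then $\eta\in C_c^\infty$. Choose $T<\frac1{49}$ such that $|\bv(y)|<\eps_0$ for $|y|\ge T^{-1/2}$, and let $t\le T$.

For $|x|\le1$, nothing has changed. For $|x|\ge1$, the first component of $\mu^\pm$ is $u^0$, and Lemma \ref{lem:g}(c) gives $f'(\mu^\pm)=(\partial_uf(u^0,0),\pm\bo)$. So the last two equations still hold. The first flux vanishes for $|x|\ge1$, because $m(u^0)=0$ for $1\le|x|\le2$, and $\partial_uf(u^0,0)+\eta_1$ is constant for $|x|\ge2$. Hence $\mu^\pm$ are solutions on $[0,T]$, and they lie in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Their action is finite, so they are $\frac12$-H\"older continuous for $\W_\M$. Theorem \ref{thm:main} and Remark \ref{rem:ZM} continue them beyond $T$.

It remains to prove the two equalities, which hold for every $H^1$-solution with this mobility. For \eqref{eq:energy}, use \eqref{eq:chain}. For \eqref{eq:entropy}, test with $\varphi^2h_\lambda'(\mu)$. The matrix $N_\lambda^{-1}\M$ is diagonal with entries in $[0,1]$. Its $j$-th entry tends to $1$ where $|\mu_j|<1$, and $\partial_x\mu_j=0$ almost everywhere on $\{|\mu_j|=1\}$. Dominated convergence and Lemma \ref{lem:h}(b) complete the proof.
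\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:visc}$(\mathrm a)$}\label{app}
Problem \eqref{eq:visc} is of the type studied by Alt and Luckhaus \cite{AL}. We give a direct Galerkin argument and drop the index $k$. The map $B:=(f')^{-1}$ is smooth and bi-Lipschitz on $\R^n$, with symmetric positive definite derivative. Let $Y_N$ be the span of the first $N$ Neumann eigenfunctions of the Laplacian in $L^2(\Omega;\R^n)$. The orthogonal projection $P_N$ onto $Y_N$ is also orthogonal in $H^1$.

We seek $w_N(t)\in Y_N$ with $w_N(0)=P_Nf'(\mu^0)$ such that $u_N:=B(w_N)$ satisfies \eqref{eq:visc} for all $\rho\in Y_N$. This is an ordinary differential system with continuous coefficients and a positive definite mass matrix. Peano's theorem gives a local solution. Testing with $w_N$ yields
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega f(u_N)\dd x+c\,\|\nabla u_N\|_{L^2}^2\le C\|\nabla\eta\|_{L^2}^2,
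\]
with $c,C>0$ independent of $N$. So the solution is global, and $u_N$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for every $T$. By the equation, $\partial_tP_Nu_N$ is bounded in $L^2(0,T;H^1(\Omega)^*)$.

By the Aubin--Lions lemma, a subsequence of $P_Nu_N$ converges in $L^2((0,T)\times\Omega)$ for every $T$. The $H^1$ bound shows that $u_N-P_Nu_N\to0$ in the same space. Let $u$ be the common limit. Along a further subsequence, $\M(\Pi u_N)\to\M(\Pi u)$ boundedly and almost everywhere, while $\nabla u_N\rightharpoonup\nabla u$ and $\nabla w_N\rightharpoonup\nabla f'(u)$ in $L^2$. Since also $P_Nu_N(0)\to\mu^0$ in $L^2$, the limit $u$ is the required solution.\qed

\end{document}
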